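\documentclass[11pt,a4paper]{article}

\title{Modules over Matsuo algebras\\ and fundamental groups of Fischer spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist{itemsep=.2ex}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator\SU{SU}
\DeclareMathOperator\GU{GU}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Alt{Alt}
\DeclareMathOperator\tr{tr}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\FF}{\mathbb{F}}
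\newcommand{\CC}{\mathbb{C}}

\begin{document}

\maketitle

\begin{abstract}
We describe all modules over the Matsuo algebra of a Fischer space, for every
value of the parameter and over every field of characteristic not~$2$. The simple
modules with non-zero $1$-eigenspaces correspond to the irreducible
representations of a fundamental group of the Fischer space. We compute this
group for all finite non-solvable $3$-transposition groups, and we decide for all
finite ones whether it is trivial. This settles a question of De~Medts and
Van~Couwenberghe. We also obtain a necessary and sufficient condition for all
modules to be completely reducible.
\end{abstract}

\section{Introduction}

In 1971, Bernd Fischer published his study of groups generated by
$3$-transpositions \cite{Fis71}. Three decades later, Atsushi Matsuo was led by
vertex operator algebras to attach a family of commutative algebras to each of
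these groups \cite{Mat05}. Jonathan Hall, Felix Rehren and Sergey Shpectorov then
showed that these \emph{Matsuo algebras} and their quotients account for all
primitive axial algebras of Jordan type $\alpha\neq\frac12$ \cite{HRS15}.

Modules over axial algebras were introduced by Tom De~Medts and Michiel
Van~Couwenberghe \cite{DMVC20}. For the Matsuo algebra of a Fischer space $\mG$,
they proved that the modules \emph{without} $1$-eigenvectors correspond to the
representations of a universal $3$-transposition group $T$
\cite[Corollary~5.3]{DMVC20}. They also proved that a $1$-eigenvector produces a
copy of the regular module, provided that the Frobenius form is non-degenerate
and that a certain sum of translates of the vector is non-zero
\cite[Theorem~5.11]{DMVC20}. They left open whether the second condition can
always be met \cite[Remark~5.9]{DMVC20}. We know of no later work that answers
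this question or classifies the remaining modules.

\medskip

First, we extend their correspondence to \emph{all} modules, with no hypothesis
on the Fischer space, the dimension or the Frobenius form; see
Theorem~\ref{thm:main}. The new ingredient is the \emph{fundamental group}
$\Pi(\mG)$. It is the centralizer in $T$ of a transposition, modulo the subgroup
generated by the transpositions in that centralizer. For connected $\mG$, the
simple modules are parametrized by the irreducible representations of $T$
together with those of $\Pi(\mG)$ (Corollary~\ref{cor:simple}). The regular
module accounts only for the trivial representation of $\Pi(\mG)$.

Second, we compute $\Pi(\mG)$. It is trivial for all spaces of symplectic type
and for the three Fischer groups. In the finite non-solvable case, it is either
$\Alt_4$ or of exponent dividing~$3$, and Theorem~\ref{thm:finite} identifies it
in each instance. It follows that the question above has a negative answer, even
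over $\CC$. Corollary~\ref{cor:question} lists all finite connected Fischer
spaces for which this happens.

Third, we determine when all modules are completely reducible
(Theorem~\ref{thm:ss}). Non-degeneracy of the Frobenius form is not sufficient,
even in characteristic~$0$. For the groups in Fischer's original list, we find
all additional exceptional values of $\alpha$ in Theorem~\ref{thm:values}.

\medskip

The closest work outside axial algebras concerns the Brauer algebras of
reflection groups \cite{CFW09,Che12,And24}. The relations in Lemma~\ref{lem:rel}
are a stronger form of those defining Ivan Marin's first truncation of the
Brauer--Chen algebra. Our modules $\Delta(W)$ are the analogues of the induced
modules in \cite[Theorem~1.1]{Mar20}, which treats complex reflection groups with
a generic parameter in characteristic~$0$. The description of a category by
factorizations is modelled on \cite{MV86}, and the passage to simple modules is
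the usual idempotent argument \cite[Chapter~6]{Gre80}. The group $\Pi(\mG)$ is an
analogue of the non-reflection part of a reflection centralizer in a Coxeter
group, which Brigitte Brink identified with a fundamental group \cite{Bri96}; see
\cite{Eis14} for a related notion for quandles. Theorem~\ref{thm:finite} rests on
the classification of $3$-transposition groups by Hans Cuypers and Jonathan Hall
\cite{CH95}.

\section{Matsuo algebras}\label{sec:matsuo}

In this section we fix our notation and collect what we need from \cite{DMVC20}.
Throughout, $k$ is a field of characteristic not $2$,
$\alpha\in k\setminus\{0,1\}$ and $\beta=\alpha/2$. Groups and linear maps act on
the right.

\begin{defn}
\begin{enumerate}[(i)]
\item A \emph{Fischer space} $\mG$, with point set $\mP$, is a partial linear
space with three points on each line, in which any two intersecting lines
generate a dual affine plane of order $2$ or an affine plane of order~$3$. It is
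of \emph{symplectic type} if no affine planes occur.
\item For distinct points, we write $x\sim y$ if they are collinear and
$x\perp y$ otherwise. If $x\sim y$, then $x\wedge y$ is the third point of their
line. We put $y^x=x\wedge y$ if $x\sim y$, and $y^x=y$ in all other cases. The
map $\tau_x\colon y\mapsto y^x$ is an automorphism of $\mG$.
\item We let
\[ T=T(\mG)=\langle\, t_x\ (x\in\mP) \mid t_x^2=1,\ t_xt_yt_x=t_{y^x}\,\rangle .\]
This group acts on $\mP$ through $t_x\mapsto\tau_x$, and its orbits are the
connected components. We write $T_x$ for the stabilizer of $x$.
\end{enumerate}
\end{defn}

Every $3$-transposition group $(G,D)$ gives a Fischer space on $D$, in which
$x\sim y$ when $xy$ has order $3$, and $y^x$ is the conjugate in $G$. The dual
affine plane is the space of the six transpositions of $S_4$.

\begin{defn}
\begin{enumerate}[(i)]
\item The \emph{Matsuo algebra} $A=M_\alpha(\mG)$ has basis $\mP$, with $xx=x$,
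with $xy=0$ if $x\perp y$, and with $xy=\beta(x+y-x\wedge y)$ if $x\sim y$.
\item Let $M$ be a vector space with a bilinear map $M\times A\to M$, and put
$M^y_\phi=\{v\in M\mid v\cdot y=\phi v\}$. Then $M$ is an \emph{$A$-module} if
\[ M=M_1^y\oplus M_0^y\oplus M_\alpha^y \qquad\text{and}\qquad
M^y_\phi\cdot A^y_\psi\subseteq\textstyle\bigoplus_{\chi\in\phi\star\psi}M^y_\chi \]
for all $y\in\mP$ and $\phi,\psi\in\{1,0,\alpha\}$. Here $\star$ is the symmetric
rule
\[ 1\star1=\{1\},\quad 0\star0=\{0\},\quad 1\star0=\emptyset,\quad
1\star\alpha=0\star\alpha=\{\alpha\},\quad \alpha\star\alpha=\{1,0\}. \]
\end{enumerate}
\end{defn}

By \cite[Theorem~6.2]{HRS15}, we have $A^y_1=ky$. The space $A_0^y$ is spanned by
the points $z\perp y$ and the elements $z+w-\alpha y$, and $A^y_\alpha$ is
spanned by the elements $z-w$, where $\{y,z,w\}$ runs through the lines on $y$.

\begin{prop}[{\cite[Proposition 3.6, Theorem 3.9, Lemma 3.10]{DMVC20}}]\label{prop:known}
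\leavevmode
\begin{enumerate}[\rm(i)]
\item The group $T$ is a central extension of $\langle\tau_x\mid x\in\mP\rangle$,
and it is finite if $\mG$ is finite.
\item Every $A$-module $M$ is a $kT$-module, where $t_y$ acts as $1$ on
$M_1^y\oplus M_0^y$ and as $-1$ on $M^y_\alpha$. Moreover,
$M^y_\phi\, t=M_\phi^{y^t}$ for all $t\in T$.
\end{enumerate}
\end{prop}

\section{Modules over Matsuo algebras}\label{sec:modules}

The action of $T$ does not distinguish $1$-eigenvectors from $0$-eigenvectors.
The following notions record the missing information.

\begin{defn}
\begin{enumerate}[(i)]
\item For $x\in\mP$, let $N_x=\langle t_y\mid y=x\text{ or }y\perp x\rangle$.
This is a normal subgroup of $T_x$. If $\mG$ is connected, we call
\[ \Pi=\Pi(\mG)=T_x/N_x \]
the \emph{fundamental group} of $\mG$. Up to isomorphism, it does not depend on
$x$.
\item A \emph{local system} is a $kT$-module $E=\bigoplus_{y\in\mP}E_y$ such that
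$E_yt=E_{y^t}$ for all $t\in T$ and $N_y$ acts trivially on $E_y$. Morphisms are
$kT$-linear maps that preserve the grading. We put $\hat E=\prod_y E_y$, which is
again a $kT$-module.
\item The \emph{Gram map} of $E$ is the $kT$-linear map $\Gamma\colon E\to\hat E$
whose components, for $v\in E_y$, are
\[ (v\Gamma)_z=\begin{cases} v&\text{if } z=y,\\ 0&\text{if } z\perp y,\\
\beta\,vt_{y\wedge z}&\text{if } z\sim y.\end{cases} \]
\item A \emph{factorization} consists of a local system $E$, a $kT$-module $V$
and $kT$-linear maps
\[ E\xrightarrow{\ \iota\ }V\xrightarrow{\ \rho\ }\hat E
\qquad\text{with } \iota\rho=\Gamma. \]
A morphism of factorizations is a pair of morphisms $f\colon E\to E'$ and
$g\colon V\to V'$ with $\iota g=f\iota'$ and $g\rho'=\rho\hat f$.
\end{enumerate}
\end{defn}

If $\mG$ is connected, then $E\mapsto E_x$ is an equivalence from local systems
to $k\Pi$-modules, and its inverse is induction from $T_x$ to $T$. In general, a
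local system amounts to one local system on each connected component.

\begin{thm}\label{thm:main}
Let $\mG$ be any Fischer space. The category of $M_\alpha(\mG)$-modules is
equivalent to the category of factorizations. The module $M$ corresponding to
$(E,V,\iota,\rho)$ is the space $V$ with the action
\[ v\cdot y=\beta(v-vt_y)+(v\rho)_y\,\iota \qquad (y\in\mP), \]
and $\iota$ restricts to an isomorphism $E_y\to M_1^y$ for each $y$.
\end{thm}

The case $E=0$ is \cite[Corollary~5.3]{DMVC20}. For the proof, we first translate
the fusion rule into relations between operators.

\begin{lem}\label{lem:rel}
To give an $A$-module structure on a vector space $M$ is the same as to give a
linear action of $T$ and idempotent operators $e_y$, for $y\in\mP$, such that
\begin{enumerate}[\rm(R1)]
\item $t^{-1}e_yt=e_{y^t}$ for all $t\in T$,
\item $e_yt=e_y$ for all $t\in N_y$,
\item $e_ye_z=0$ if $y\perp z$, and $e_ye_z=\beta e_yt_{y\wedge z}$ if $y\sim z$.
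\end{enumerate}
Here $e_y$ is the projection onto $M_1^y$ along $M_0^y\oplus M_\alpha^y$, and $y$
acts as $R_y=e_y+\beta(1-t_y)$.
\end{lem}

\begin{proof}
Let $M$ be an $A$-module. Proposition~\ref{prop:known} gives the action of $T$,
the formula for $R_y$ and (R1). If $z\perp y$, then $z\in A_0^y$, so
$M_1^y\subseteq M_0^z$. This proves (R2) and the first half of (R3).

Let $\{y,z,w\}$ be a line and let $v\in M_1^y$. Put
\[ d=ve_z-\beta vt_w\in M_1^z,\qquad d'=ve_w-\beta vt_z\in M_1^w. \]
Then $d+d'=v\cdot(z+w-\alpha y)=0$. Hence $d$ is fixed by $t_z$ and $t_w$, and
therefore by $t_y=t_zt_wt_z$. On the other hand, $dt_y=d'$ by (R1), since
$vt_y=v$. Thus $d=d'=-d$, so $d=0$. This is the second half of (R3).

Conversely, assume (R1)--(R3), and extend $y\mapsto R_y$ linearly to $A$. The
idempotents $e_y$ and $\frac12(1-t_y)$ are orthogonal. So $R_y$ is diagonalizable
with eigenvalues in $\{1,0,\alpha\}$, and these idempotents are the projections
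onto $M_1^y$ and $M_\alpha^y$. By (R1), we have $t_yR_at_y=R_{a^{\tau_y}}$ for
all $a\in A$. This gives all fusion rules in which one of the factors is
$\alpha$. The rules for $A_1^y=ky$ are trivial.

The two remaining rules follow once we show that $e_yR_a=R_ae_y=0$ for
$a\in A_0^y$. For $a=z\perp y$, this is immediate from (R1)--(R3). For
$a=z+w-\alpha y$, we have
\begin{align*}
e_yR_a&=(e_ye_z-\beta e_yt_w)+(e_ye_w-\beta e_yt_z)=0,\\
R_ae_y&=(e_ze_y-\beta t_we_y)+(e_we_y-\beta t_ze_y)=0,
\end{align*}
where the second line uses $t_we_y=e_zt_w$ and $t_ze_y=e_wt_z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $M$, let $E$ be the external direct sum of the spaces $E_y=M_1^y$. It is a
local system by (R1) and (R2). Let $\iota\colon E\to M$ be the sum of the
inclusions, and let $v\rho=(ve_y)_{y}$. Both maps are $kT$-linear, and
$\iota\rho=\Gamma$ by (R3).

Given a factorization, define $ve_y=(v\rho)_y\,\iota$. For $u\in E_y$, we have
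$(u\iota\rho)_y=u$ and $u\iota e_z=(u\Gamma)_z\,\iota$. Hence $\iota$ is
injective on $E_y$, the operator $e_y$ is an idempotent with image $E_y\iota$,
and (R3) holds. Relations (R1) and (R2) hold because $E$ is a local system and
$\iota$ and $\rho$ are $kT$-linear. By Lemma~\ref{lem:rel}, we obtain an
$A$-module. After identifying $E_y$ with $E_y\iota$, the two constructions are
mutually inverse.

Finally, $e_y$ and $t_y$ are fixed polynomials in $R_y$. So a linear map $g$ is a
homomorphism of $A$-modules if and only if it commutes with all $e_y$ and $t_y$.
This holds if and only if $g$ is part of a morphism $(f,g)$, and $f$ is then
given by the restrictions of $g$ to the $1$-eigenspaces.
\end{proof}

\begin{defn}
For a local system $E$, we write $\Delta(E)$, $L(E)$ and $\nabla(E)$ for the
modules given by the factorizations of $\Gamma$ through $E$, through $E\Gamma$
and through $\hat E$, respectively. If $\mG$ is connected and $W=E_x$, we also
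write $\Delta(W)$ and $L(W)$.
\end{defn}

For any module $M$ with local system $E$, the maps $\iota\colon\Delta(E)\to M$
and $\rho\colon M\to\nabla(E)$ are homomorphisms of $A$-modules.

\begin{example}
The permutation module $E=k\mP$ is a local system. The formula in
Theorem~\ref{thm:main} shows that $\Delta(E)$ is the regular module. In this case
$\Gamma$ is the Gram matrix of the Frobenius form of $A$.
\end{example}

\begin{cor}\label{cor:simple}
Up to isomorphism, and without repetitions, the simple $A$-modules are
\begin{enumerate}[\rm(i)]
\item the simple $kT$-modules, with $y$ acting as $\beta(1-t_y)$, and
\item the modules $L(E)$, where $E$ is a simple local system.
\end{enumerate}
For connected $\mG$, the latter are the modules $L(W)$ with $W$ a simple
$k\Pi$-module, and $L(W)_1^x\cong W$.
\end{cor}

\begin{proof}
The modules with $E=0$ give (i). If $M$ is simple and $E\ne0$, then the non-zero
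homomorphisms $\iota$ and $\rho$ are surjective and injective, respectively. So
$M\cong L(E)$. For a subsystem $E'\subseteq E$, the space $E'\iota$ is a
submodule with local system $E'$, so $E$ is simple.

Conversely, let $E$ be simple and let $M'\neq0$ be a submodule of
$L(E)\subseteq\hat E$. Choose $v\in M'$ and $y$ with $v_y\neq0$. Then
$ve_y=v_y\Gamma\ne0$. So the local system of $M'$ is non-zero, and hence equals
$E$. It follows that $M'=E\Gamma$. There are no repetitions, because $E$ is the
local system of $L(E)$.
\end{proof}

\section{The fundamental group}\label{sec:pi}

From now on, $\mG$ is connected. In this section we describe $\Pi$ in terms of
walks, and we use this description to compare $\mG$ with its quotients.

\begin{defn}
\begin{enumerate}[(i)]
\item A \emph{walk} is a sequence $\gamma=(y_0,\dots,y_r)$ in which consecutive
points are equal or collinear. Put
$t_\gamma=t_{y_0\wedge y_1}\dotsm t_{y_{r-1}\wedge y_r}$, omitting the factors
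with $y_{i-1}=y_i$. This element maps $y_0$ to $y_r$.
\item The \emph{class} of $\gamma$ is the coset
$[\gamma]=[y_0,\dots,y_r]=N_{y_0}t_\gamma=t_\gamma N_{y_r}$. A closed walk is
\emph{null} if $[\gamma]=N_{y_0}$.
\item A \emph{triangle} is a closed walk $(x,y,z,x)$ on three distinct points. It
is \emph{affine} if these points generate an affine plane.
\end{enumerate}
\end{defn}

Classes multiply when walks are concatenated. For all points $y,a_1,\dots,a_r$,
we have
\begin{equation}\label{eq:word}
N_y\,t_{a_1}\dotsm t_{a_r}=[\,y,\ y^{a_1},\ y^{a_1a_2},\ \dots,\ y^{a_1\dotsm a_r}\,].
\end{equation}
So $\Pi$ is the group of classes of closed walks at $x$.

Suppose that $x,y,z$ generate an affine plane $\pi$, and let
$F=\langle t_u\mid u\in\pi\rangle$. The elements $a=t_xt_y$ and $b=t_xt_z$ have
order $3$, are inverted by $t_x$, and act on $\pi$ as independent translations.
Their commutator $c$ acts trivially on $\pi$, so it is central in $F$ and
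$c^3=1$. Every element of $F$ thus has the form $t_x^\epsilon c^la^ib^j$. Hence
\[ Z_\pi:=\langle c\rangle \]
is the kernel of the action of $F$ on $\pi$, and
$F\cap T_x=\langle t_x\rangle Z_\pi$.

\begin{lem}\label{lem:triangle}
Let $\gamma=(x,y,z,x)$ be a triangle.
\begin{enumerate}[\rm(i)]
\item If $\gamma$ is not affine, then it is null.
\item If $\gamma$ generates the affine plane $\pi$, then
$t_\gamma\in\langle t_x\rangle Z_\pi$. If moreover some $s\in N_x$ fixes $z$ and
maps $y$ to $x\wedge y$, then $Z_\pi\le N_x$, so that $\gamma$ is null.
\end{enumerate}
\end{lem}

\begin{proof}
\begin{enumerate}[(i)]
\item For every line $\{u,v,w\}$, we have $t_ut_vt_w=t_v$. So if $\{x,y,z\}$ is a
line, then $t_\gamma=t_x$. Otherwise, we may take $x,y,z$ to be $(12),(13),(14)$
in a dual affine plane, and $t_\gamma=t_{(23)}t_{(34)}t_{(24)}=t_{(34)}\in N_x$.
\item We have $t_\gamma\in F\cap T_x$. The element $s$ inverts $a$ and
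centralizes $b$, so it inverts $c$. Hence $c=c^{-2}=c^{-1}s^{-1}cs\in N_x$.
\qedhere
\end{enumerate}
\end{proof}

\begin{prop}\label{prop:gen}
The group $\Pi$ is generated by the images of the groups $Z_\pi$, where $\pi$
runs through the affine planes on $x$. In particular, $\Pi$ is generated by
elements of order $3$, and $\Pi=1$ if $\mG$ is of symplectic type.
\end{prop}

\begin{proof}
Put $H_y=N_y\langle Z_\pi\mid y\in\pi\rangle$, so that $t^{-1}H_yt=H_{y^t}$. We
show by induction on the length that $t_\gamma\in H_y$ for every closed walk
$\gamma$ at any point $y$. This property is invariant under cyclic shifts of
$\gamma$. By Lemma~\ref{lem:triangle}, it holds up to length $3$. A longer walk
with a repeated point or a chord splits into two shorter closed walks.

There remains an induced cycle $(y_1,\dots,y_r,y_1)$ with $r\ge4$. Put
$w=y_1\wedge y_2$. Applying $\tau_{y_1}$ to $y_2\sim y_3$ gives $w\sim y_3$, and
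applying $\tau_{y_2}$ to $y_1\sim y_r$ gives $w\sim y_r$. Using the triangles on
$\{y_r,y_1,w\}$, $\{y_1,y_2,w\}$ and $\{y_2,y_3,w\}$, we can replace the segment
$(y_r,y_1,y_2,y_3)$ by $(y_r,w,y_3)$. This shortens the walk.
\end{proof}

\begin{defn}
\begin{enumerate}[(i)]
\item A \emph{quotient} of $\mG$ is a Fischer space $\bar\mG$ together with a
surjection $y\mapsto\bar y$ on points such that
$\overline{y^z}=\bar y^{\bar z}$.
\item We call $\mG$ \emph{locally transitive} if $N_x$ is transitive on the
neighbours of $x$, that is, on $\{y\mid y\sim x\}$.
\item We say that $\mG$ \emph{has enough claws} if, whenever $x\sim y$, the point
$y$ has neighbours $a$ and $b$ with $x\perp a$, $x\perp b$ and $a\perp b$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:quot}
Every quotient $\bar\mG$ of $\mG$ gives an epimorphism
$\Pi(\mG)\to\Pi(\bar\mG)$. Suppose that $\mG$ and $\bar\mG$ are the spaces of
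$3$-transposition groups $G$ and $G/Q$, and that $\bar\mG$ has more than one
point. Then this epimorphism is an isomorphism in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $Q$ is a $2$-group and $\bar\mG$ is locally transitive;
\item $Q$ is a $3$-group and $\bar\mG$ has enough claws.
\end{enumerate}
\end{prop}

\begin{proof}
The epimorphism $T\to T(\bar\mG)$ maps $N_x$ onto $N_{\bar x}$, because
$\bar y\perp\bar x$ implies $y\perp x$. If $\bar x,\bar y,\bar z$ generate an
affine plane $\bar\pi$, then $x,y,z$ generate an affine plane $\pi$, and $Z_\pi$
maps onto $Z_{\bar\pi}$. The first claim now follows from
Proposition~\ref{prop:gen}.

By the two presentations, the kernel $J$ of $T\to T(\bar\mG)$ is generated by the
elements $t_yt_{y'}$ with $\bar y=\bar y'$. We have to show that
$J\cap T_x\le N_x$. For this, it suffices to find a class $C(u,u')$ of walks from
$u$ to $u'$, for all $u,u'$ in a common fibre, such that
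\begin{equation}\label{eq:C}
C(u,u)=N_u,\qquad C(u,u')\,C(u',u'')=C(u,u''),\qquad
[u,u^y,u^{yy'}]=C(u,u^{yy'})
\end{equation}
whenever $\bar y=\bar y'$. Indeed, \eqref{eq:word} then gives $N_xt=C(x,x^t)$ for
all $t\in J$.

In case (a), we have $u\sim v$ if and only if $\bar u\sim\bar v$. In particular,
$N_u=N_{u'}$ when $\bar u=\bar u'$. Two distinct neighbours $v,v'$ of $u$ in the
same fibre are not collinear. So $u,v,v'$ can be written as $(12),(13),(24)$ in a
dual affine plane, and $t_{(12)}t_{(34)}\in N_u$ maps $v$ to $v'$. Since
$\bar\mG$ is locally transitive, it follows that $\mG$ is as well. Now put
$C(u,u')=[u,v,u']$ for any $v\sim u$. For $s\in N_u=N_{u'}$, we have
\[ [u,v^s,u']=s^{-1}[u,v,u']s=[u,v,u']. \]
Hence $C(u,u')$ does not depend on $v$, and \eqref{eq:C} follows.

In case (b), we have $u\perp v$ if and only if $\bar u\perp\bar v$, and distinct
points in a fibre are collinear. Put $C(u,u')=[u,u']$. Then \eqref{eq:C} holds
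provided that every triangle $(u,v,u',u)$ with $\bar u=\bar u'$ is null. A
triangle inside one fibre can be coned off by a point of a neighbouring fibre, so
we may assume that $\bar v\sim\bar u$.

Lifting a claw, we find neighbours $a,b$ of $v$ such that $u,a,b$ are distinct
and commute in $G$. Thus $u,a,b,v$ satisfy the Coxeter relations of type $D_4$.
The element $d=v^{uabv}$ is the image of the reflection in the highest root. So
$d$ commutes with $u,a,b$, and $uabd$ is the image of $-1\in W(D_4)$. Hence
$v^{abd}=v^u$. If $d=u$, then $v^a=v^b$ and so $a=b$, which is false. Therefore
$a,b,d\perp u$, and hence $a,b,d\perp u'$. Now apply Lemma~\ref{lem:triangle}
with $s=t_at_bt_d$.
\end{proof}

We close this section with a family that shows how large $\Pi$ can be.

\begin{defn}
Let $K$ be a group whose elements have order at most $3$, and let $m\geq4$. For
$i\ne j$ and $g\in K$, let $(i,j,g)=(j,i,g^{-1})$ be the permutation of
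$K\times\{1,\dots,m\}$ that interchanges $(h,i)$ and $(hg,j)$ for all $h\in K$
and fixes everything else. These permutations form a class of
$3$-transpositions, and we write $\mW(K,m)$ for its Fischer space. We write $K_0$
for the subgroup generated by the involutions of $K$.
\end{defn}

\begin{prop}\label{prop:wreath}
We have $\Pi(\mW(K,m))\cong K/K_0$. In particular, every group of exponent $3$ is
the fundamental group of a Fischer space.
\end{prop}

\begin{proof}
Put $o_{ij}=(i,j,1)$ and $x=o_{12}$. An element $t\in T_x$ permutes the pairs
$\{(h,1),(h,2)\}$ and commutes with left multiplication by $K$. So it acts on
these pairs by $h\mapsto h\varphi(t)$, for a homomorphism
$\varphi\colon T_x\to K$. The points $y\perp x$ are the $(i,j,g)$ with $i,j\ge3$
and the $(1,2,g)$ with $g$ an involution. Hence $\varphi$ induces a homomorphism
$\Pi\to K/K_0$. We construct its inverse.

Call $\{i,j\}$ the support of $(i,j,g)$. Call a step of a walk an
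\emph{$i$-step} if the two supports intersect in $\{i\}$. The graph of $i$-steps
is complete multipartite with $m-1\ge3$ parts, so its closed walks can be
contracted through triangles. These triangles are not affine, because
$(i,j,g)\wedge(i,l,h)\perp(i,r,f)$ for distinct $i,j,l,r$. Hence all walks of
$i$-steps from $u$ to $v$ have the same class, which we denote by $[u,v]_i$.

A step from $u$ to $u^w$, where $u$ and $w$ both have support $\{i,j\}$, can be
avoided. Indeed, take $b$ with support $\{j,l\}$, where $l\neq i$. Then
$t_w=t_{w\wedge b}t_wt_b$, and \eqref{eq:word} gives a walk in the same class
with supports $\{i,j\},\{j,l\},\{i,l\},\{i,j\}$.

The points $o_{ij}$ form a connected subspace of symplectic type, in which all
closed walks are null by Proposition~\ref{prop:gen}. So the class of any walk
between two of these points may be viewed as an element of $\Pi$. By the two
preceding paragraphs, $\Pi$ is generated by the elements
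\[ \ell_{ij}(g)=[o_{ij},u]_i\,[u,o_{ij}]_j,\qquad\text{where } u=(i,j,g). \]
The triangle on the line $\{(i,j,g),(j,l,h),(i,l,gh)\}$ is null, so
$\ell_{ij}(g)\ell_{jl}(h)=\ell_{il}(gh)$. Taking $g=1$ or $h=1$, we see that
$\ell=\ell_{ij}$ does not depend on $i$ and $j$. So $\ell\colon K\to\Pi$ is an
epimorphism.

Explicitly, $\ell(g)=[o_{12},o_{13},(1,2,g),o_{23},o_{12}]$. Along this walk, the
pair $\{(h,1),(h,2)\}$ moves successively to
\[ \{(h,1),(h,3)\},\quad\{(h,1),(hg,2)\},\quad\{(hg,3),(hg,2)\},\quad\{(hg,1),(hg,2)\}. \]
Thus $\varphi(\ell(g))=gK_0$. If $g$ is an involution, then the walk lies in a
dual affine plane, so $\ell(g)=1$. Hence $\ker\ell=K_0$.
\end{proof}

\section{Finite Fischer spaces}\label{sec:finite}

We now turn to finite spaces, beginning with the classical and sporadic ones.

\begin{defn}
\begin{enumerate}[(i)]
\item For $m\geq3$, the \emph{unitary space} $\mU_m$ consists of the isotropic
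points of a non-degenerate hermitian space $X$ of dimension $m$ over $\FF_4$.
Note that $\mU_3$ is the affine plane of order $3$.
\item An \emph{orthogonal space} consists of the points $\langle a\rangle$ with
$(a,a)=1$ in a non-degenerate orthogonal space $X$ of finite dimension at least
$5$ over $\FF_3$. We write $\mO_6^-$ for the one of dimension $6$ and Witt index
$2$. It has $126$ points, each with $80$ neighbours.
\end{enumerate}
In both cases, distinct points are collinear when they are not orthogonal, and
$T$ acts on $X$ by $vt_a=v+(v,a)a$. We use the same letter for a point and a
vector spanning it.
\end{defn}

We will use that $\mO_6^-$ is the Fischer space of the $126$ reflections of
Mitchell's complex reflection group $G_{34}$ on $\CC^6$, which has $G(3,3,6)$ as
a reflection subgroup \cite{CS83}. Orders, centralizers and Schur multipliers of
specific groups are taken from \cite{Atl85}.

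\begin{prop}\label{prop:irr}
\leavevmode
\begin{enumerate}[\rm(i)]
\item If $\mG$ is orthogonal of Witt index at least $3$, then $\Pi=1$.
\item The space $\mO_6^-$ is locally transitive, and $\Pi(\mO_6^-)\cong C_3$.
\item The space $\mU_m$ is locally transitive for $m\ge4$. We have
$\Pi(\mU_m)\cong C_3$ for $m\ne5$, and $\Pi(\mU_5)\cong\Alt_4$.
\item If $\mG$ is the space of $Fi_{22}$, $Fi_{23}$, $Fi_{24}$,
$P\Omega_8^+(2){:}S_3$ or $P\Omega_8^+(3){:}S_3$, then $\Pi=1$.
\end{enumerate}
\end{prop}

\begin{proof}
\begin{enumerate}[(i)]
\item In any orthogonal space, the lines on $x$ are the sets $\{x,x+w,x-w\}$ with
$w\in x^\perp$ non-zero and singular. Two of them generate an affine plane
exactly when $(w,w')=0$. So the affine planes on $x$ correspond to the totally
singular $2$-spaces of $x^\perp$. By Witt's theorem, they are permuted
transitively by the automorphisms of $\mG$ that fix $x$. It therefore suffices to
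find one such plane $\pi$ with $Z_\pi\le N_x$.

Since the Witt index is at least $3$, there are orthonormal vectors
$x,a_1,a_2,a_3$ and a singular vector $r\ne0$ orthogonal to them. Apply
Lemma~\ref{lem:triangle}(ii) with $y=x+a_1+a_2+a_3$, $z=x+r$ and
$s=t_{a_1}t_{a_2}t_{a_3}$.

\item The group induced by $N_x$ on $x^\perp$ is a non-central normal subgroup of
the orthogonal group of $x^\perp$, so it contains $\Omega_5(3)$. It is therefore
transitive on the non-zero singular vectors and on the totally singular
$2$-spaces. So $\mO_6^-$ is locally transitive, and all $Z_\pi$ with $x\in\pi$
have the same image in $\Pi$. Hence $|\Pi|$ divides $3$.

On $\CC^6$, the group $N_x$ multiplies a root of $x$ by $\pm1$, whereas the
centre of $G(3,3,3)\le G_{34}$ multiplies the roots of $G(3,3,3)$ by the cube
roots of unity. So $\Pi\ne1$.

\item Fix an isotropic $y$ with $(x,y)=1$ and put $X_0=\langle x,y\rangle^\perp$.
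The $2^{2m-3}$ neighbours of $x$ are given by
\begin{equation}\label{eq:nb}
w=\lambda x+y+w_0,\qquad w_0\in X_0,\quad \lambda+\bar\lambda=(w_0,w_0).
\end{equation}
The element $t_x$ interchanges the two values of $\lambda$. If $a_0\in X_0$ is
isotropic, then the elements $t_{a_0+\nu x}\in N_x$, for $\nu\in\FF_4$, add an
arbitrary multiple of $a_0$ to $w_0$. For $m\ge4$ these vectors $a_0$ span $X_0$,
so $\mU_m$ is locally transitive.

The points $x,y,w$ generate an affine plane exactly when $\lambda\notin\FF_2$.
So the affine planes on the line $xy$ correspond to the non-isotropic points
$\langle w_0\rangle$ of $X_0$. For $m=4$ and $m\geq6$, the transvections of $X_0$
generate $\SU(X_0)$, which is transitive on these points. For $m=3$, there is
only one plane. Thus, for $m\ne5$, the group $N_x$ is transitive on the affine
planes on $x$, and $|\Pi|$ divides $3$.

The action of $T_x$ on $\FF_4x$ gives a homomorphism $\Pi\to\FF_4^\times$. If $u$
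and $v$ are isotropic vectors with $(u,v)=1$, then $ut_{u\wedge v}=v$. So an
affine triangle $(x,y,w,x)$ moves the vector $x$ successively to $y$,
$\bar\lambda w$ and $\bar\lambda x\neq x$. The homomorphism is therefore
surjective, which settles the case $m\neq5$.

Let $m=5$ and $G=\SU_5(2)$. This group is simple with trivial Schur multiplier,
and $|T:T'|=2$, so the kernel of $T\to G$ has order $2$. Consider the product of
the five $t_a$ with $a$ in a totally isotropic $2$-space containing $x$. It acts
trivially on $X$ and has odd length, so it generates this kernel. Thus
$\Pi\cong G_x/N$, where $N$ is the image of $N_x$.

The action on $x^\perp/x$ maps $G_x$ onto $\GU_3(2)$ with kernel of order $2^7$.
It maps $N$ onto the subgroup $\SU_3(2)'$ of order $54$ that is generated by the
transvections. Since $N$ is transitive on the $2^7$ neighbours of $x$, and its
subgroup $\SU(X_0)'$ fixes $y$, we have $|N|\ge2^7\cdot54$. So $N$ contains the
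kernel, and $\Pi\cong\GU_3(2)/\SU_3(2)'\cong\Alt_4$.

\item Let $G$ be one of these groups and write $G=T/Z$. The group
$G_x/\langle\tau_x\rangle$ is $\mathrm{PSU}_6(2)$, $Fi_{22}$, $Fi_{23}$,
$\Sp_6(2)$ or $\Omega_7(3)$, respectively. It is simple, so $T_x=N_xZ$. By
Proposition~\ref{prop:gen}, $\Pi$ is then the image of the Sylow $3$-subgroup
$Z_3$ of $Z$. As $|T:T'|=2$, we have $Z_3\le T'$, so $Z_3$ is a quotient of the
Schur multiplier of $G$.

In the last four cases this multiplier has order prime to $3$. Indeed, it is a
quotient of the coinvariants of $G$ on the multiplier of the simple normal
subgroup. The latter multiplier is trivial for $Fi_{23}$, is $C_3$ with $Fi_{24}$
acting by inversion, and is $C_2\times C_2$ in the two remaining cases.

The group $Fi_{22}$ has a subgroup $\Omega_7(3)$ of index $14080$ generated by
transpositions. These form an orthogonal space of dimension $7$, which we may
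assume to contain $x$. Let $H\le T$ be generated by the corresponding elements
$t_y$. Then $HZ$ contains a Sylow $3$-subgroup $P$ of $T$. By transfer,
$Z_3\le Z\cap T'\cap P\le P'\le H$. By (i), we have $H\cap T_x\le N_x$. So
$Z_3\le N_x$ and $\Pi=1$. \qedhere
\end{enumerate}
\end{proof}

We quote the classification in the form given in \cite[Section~5]{HS21}, whose
notation we follow. The symbols $2^{\bullet h}$ and $4^{\bullet h}$ stand for
normal $2$-subgroups and $3^{\bullet h}$ for a normal $3$-subgroup. For the
description of the groups in (b) by wreath products, see also \cite{Hal06}.

\begin{thm}[\cite{CH95}]\label{thm:CH}
Every finite connected Fischer space is one of the following, or is the space of
one of the following groups:
\begin{enumerate}[\rm(a)]
\item $3^{\bullet h}{:}S_2$ \textup{(PR1)};
\item $\mW(K,m)$ with $K$ finite and $m\ge4$ \textup{(PR2)};
\item $2^{\bullet h}{:}\mathrm O^\pm_{2m}(2)$ or $2^{\bullet h}{:}\Sp_{2m}(2)$,
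which are of symplectic type \textup{(PR3, PR4)};
\item $4^{\bullet h}\SU_m(2)$ with $m\ge4$, or
$4^{\bullet h}{:}(3\cdot{}^+\Omega_6^-(3))$ \textup{(PR6, PR8)};
\item $3^{\bullet h}H$, where $H$ is ${}^+\Omega^\pm_m(3)$ with $m\ge5$, or
$W(E_7)$, $W(E_8)$ or $2\times\SU_5(2)$ \textup{(PR5, PR9--PR11)};
\item one of the five groups in Proposition~\textup{\ref{prop:irr}(iv)}
\textup{(PR7)};
\item a solvable group with quotient $\SU_3(2)'$ \textup{(PR6 with $m=3$, PR12)}.
\end{enumerate}
\end{thm}

The groups ${}^+\Omega^\pm_m(3)$ give the orthogonal spaces. The Witt index is
less than $3$ only for ${}^+\Omega_6^-(3)$, whose space is $\mO_6^-$, for
${}^+\Omega_5^+(3)\cong\mathrm O_6^-(2)$, whose space is of symplectic type, and
for ${}^+\Omega_5^-(3)\cong2\times\SU_4(2)$, whose space is $\mU_4$.

\begin{thm}\label{thm:finite}
Let $\mG$ be a finite connected Fischer space.
\begin{enumerate}[\rm(i)]
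\item If $T$ is not solvable, then $\Pi(\mG)$ is given by
Table~\textup{\ref{tab:pi}}.
\item In all cases, $\Pi(\mG)\ne1$ if and only if $\mG$ has a quotient isomorphic
to $\mU_m$ with $m\ge3$, to $\mO_6^-$, or to $\mW(C_3,m)$ with $m\ge4$.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\[\begin{array}{l|c}
\text{space or group } (h\geq 0) & \Pi\\ \hline
\mW(K,m) & K/K_0\\
4^{\bullet h}\SU_5(2),\quad 3^{\bullet 2h}{:}(2\times\SU_5(2)) & \Alt_4\\
4^{\bullet h}\SU_m(2)\text{ with } m=4 \text{ or } m\ge6 & C_3\\
3^{\bullet h}\,{}^+\Omega_5^-(3),\quad 3^{\bullet h}\,{}^+\Omega_6^-(3),\quad
4^{\bullet h}{:}(3\cdot{}^+\Omega_6^-(3)) & C_3\\
\text{all other non-solvable groups} & 1
\end{array}\]
\caption{the fundamental groups in the non-solvable case}\label{tab:pi}
\end{table}

\begin{proof}
\begin{enumerate}[(i)]
\item We go through Theorem~\ref{thm:CH}. Cases (b), (c) and (f) are covered by
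Propositions~\ref{prop:wreath}, \ref{prop:gen} and~\ref{prop:irr}(iv). Case (d)
follows from Propositions~\ref{prop:quot}(a) and~\ref{prop:irr}.

Case (e) follows in the same way from Proposition~\ref{prop:quot}(b), once we
know that the space of $H$ has enough claws; note that the spaces of $W(E_7)$ and
$W(E_8)$ are of symplectic type. In each case the automorphism group of the space
is transitive on ordered pairs of collinear points, so one claw suffices. For
$E_7$ and $E_8$, take a subdiagram $D_4$. In an orthogonal space, take
orthonormal vectors $x,a,b,d$ and $y=x+a+b+d$. In $\mU_5$, take three neighbours
of a point $y$ in a totally isotropic $2$-space that is not orthogonal to $y$.

\item The listed spaces have $\Pi\ne1$, so the condition is sufficient by
Proposition~\ref{prop:quot}. In cases (b)--(f), it is necessary by the
computations above. Here we use that $K/K_0$ is a finite $3$-group, so that it
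maps onto $C_3$ unless it is trivial. In case (g), the space $\mU_3$ is a
quotient.

In case (a), the group is $P\langle d\rangle$ with $d\in D$. The $3$-group $P$ is
generated by the elements $dd'$ with $d'\in D$, which have order at most $3$ and
are inverted by $d$. If $P$ is cyclic, then $\mG$ is a point or a line, and
$\Pi=1$. Otherwise the group maps onto $3^2{:}2$, whose space is $\mU_3$.
\qedhere
\end{enumerate}
\end{proof}

We can now answer the question in \cite[Remark~5.9]{DMVC20}. For a module $M$ and
$v\in M_1^x$, put $v_x=\sum_\mu v\mu$, where $\mu$ runs through the image of
$T_x$ in $\mathrm{GL}(M)$.

\begin{cor}\label{cor:question}
Let $\mG$ be finite and connected, and suppose that $|T|\ne0$ in $k$. The
following are equivalent.
\begin{enumerate}[\rm(a)]
\item Every $A$-module $M$ with $M_1^x\ne0$ contains some $v\in M_1^x$ with
$v_x\ne0$.
\item The group $\Pi(\mG)$ is trivial.
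\item No quotient of $\mG$ is isomorphic to $\mU_m$ $(m\ge3)$, to $\mO_6^-$ or to
$\mW(C_3,m)$ $(m\ge4)$.
\end{enumerate}
\end{cor}

\begin{proof}
The vectors $v_x$ are precisely the fixed vectors of $\Pi$ on $M_1^x$. So (b)
implies (a). If $\Pi\ne1$, then the semisimple algebra $k\Pi$ has a non-trivial
simple module $W$, and the simple $A$-module $L(W)$ violates (a). The rest is
Theorem~\ref{thm:finite}(ii).
\end{proof}

\section{Complete reducibility}\label{sec:ss}

In this final section, $\mG$ is connected and has $n<\infty$ points, each with
$\kappa$ neighbours. For every local system $E$, we then have $\hat E=E$ and
\[ \Gamma=1+\beta S,\qquad\text{where } S=\sum_{z\in\mP}t_z-(n-\kappa)\in\mathbb ZT. \]
Indeed, $vS=\sum_{z\sim y}vt_z$ for $v\in E_y$.

\begin{defn}
Let $\Sigma$ be the set of eigenvalues of $S$ on the permutation module
$\CC[N_x\backslash T]$. On an irreducible representation with character $\chi$,
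the class sum $\sum t_z$ acts as $n\chi(t_x)/\chi(1)$, which is a rational
algebraic integer. So $\Sigma\subset\mathbb Z$. We call $\alpha$ \emph{generic}
if $2+\alpha\sigma\ne0$ in $k$ for all $\sigma\in\Sigma$.
\end{defn}

\begin{thm}\label{thm:ss}
\leavevmode
\begin{enumerate}[\rm(i)]
\item If $\alpha$ is generic, then every $A$-module decomposes canonically as
$M=\Delta(M_1^x)\oplus V$, where $V$ has no $1$-eigenvectors. The category of
$A$-modules is equivalent to that of modules over the algebra $k\Pi\times kT$.
\item All $A$-modules are completely reducible if and only if $\alpha$ is generic
and $|T|\ne0$ in $k$.
\item If $\Pi=1$ and the Frobenius form of $A$ is non-degenerate, then every
$A$-module $M$ is the direct sum of $\dim M_1^x$ regular modules and a module
without $1$-eigenvectors.
\end{enumerate}
\end{thm}

\begin{proof}
\begin{enumerate}[(i)]
\item On $\mathbb Z[N_x\backslash T]$, the element $S$ acts by a symmetric
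matrix, so $\prod_{\sigma\in\Sigma}(S-\sigma)$ acts as zero. Every local system
is a quotient of a direct sum of copies of $k[N_x\backslash T]$. Hence
$\Gamma=\iota\rho$ is always invertible, and $M=E\iota\oplus\ker\rho$ with
$E\iota\cong\Delta(E)$. Homomorphisms respect both summands, so
$M\mapsto(M_1^x,\ker\rho)$ is an equivalence by Theorem~\ref{thm:main}.
\item The conditions are sufficient by (i) and Maschke's theorem. The second is
necessary because all $kT$-modules occur. If $\alpha$ is not generic, then
$\det\Gamma=0$ for $E=k[N_x\backslash T]$. So $\ker\Gamma$ is a non-zero
submodule of $\Delta(E)$ without $1$-eigenvectors. A complement would contain all
the $1$-eigenspaces $E_y$, which is impossible because they span $E$.
\item Here $k[N_x\backslash T]=k\mP$, so $\alpha$ is generic, and (i) applies.
\qedhere
\end{enumerate}
\end{proof}

For the groups classified by Fischer, the criterion can be made explicit.

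\begin{thm}\label{thm:values}
Let $k$ have characteristic $0$. Suppose that $\mG$ is the space of a finite
$3$-transposition group with no non-trivial solvable normal subgroup. Then all
$A$-modules are completely reducible if and only if the Frobenius form is
non-degenerate and none of the following holds:
\begin{enumerate}[\rm(a)]
\item $\mG\cong\mU_m$ and $\alpha=-1/(-2)^{m-2}$;
\item $\mG\cong\mU_5$ and $\alpha=-1/16$;
\item $\mG\cong\mO_6^-$ and $\alpha=-1/10$.
\end{enumerate}
\end{thm}

We need the eigenvalues of $S$ on the complex local systems. For the trivial
representation of $\Pi$, they are those of the collinearity graph. Put
$q=(-2)^{m-2}$. By \cite[Section~6]{HS21}, these eigenvalues are
\begin{equation}\label{eq:spec}
2q^2,\ q/2,\ -q\quad\text{for }\mU_m\ (m\geq4),\qquad\qquad
80,\ 8,\ -4\quad\text{for }\mO_6^-.
\end{equation}

\begin{lem}\label{lem:spec}
The eigenvalues of $S$ are
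\begin{enumerate}[\rm(i)]
\item $2q$ and $-q$, for the non-trivial linear characters of $\Pi(\mU_m)$, where
$m\ge3$;
\item $20$ and $-4$, for the non-trivial characters of $\Pi(\mO_6^-)$;
\item $32$ and $-4$, for the irreducible $3$-dimensional representation of
$\Pi(\mU_5)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), let $\chi$ be a non-trivial character of $\FF_4^\times$, and put
$\chi(0)=0$. The local system is spanned by symbols $b_u$, for the non-zero
isotropic vectors $u$, subject to $b_{\lambda u}=\chi(\lambda)b_u$. We have
$b_xS=\sum b_w$, where $w$ runs through the isotropic vectors with $(x,w)=1$. So
the component of $b_xS^2$ at the point $y$ is $b_y$ times
\[ \sum_w\chi((w,y)). \]
For $y=x$, this sum is $2^{2m-3}=2q^2$. For $y\perp x$, it vanishes, because some
isometry fixes $x$ and multiplies $y$ by a primitive cube root of unity. For
$(x,y)=1$, we use \eqref{eq:nb}, where $(w,y)=\lambda$. The two values of
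$\lambda$ together contribute $1$ if $(w_0,w_0)=0$, and $-1$ otherwise. Summing
in an orthonormal basis of $X_0$ gives $(1-3)^{m-2}=q$. Thus $S^2=2q^2+qS$. Both
roots of this equation occur, since $\tr S=0$.

For (ii), let $V=\CC^6$ be the reflection representation of $G_{34}$. For (iii),
let $V=\mathbb H^5=\CC^{10}$ be that of the quaternionic reflection group
$2\times\SU_5(2)$, whose $165$ reflections form the space $\mU_5$ \cite{Coh80}.
These are unitary representations of $T$. The $(-1)$-eigenspaces $V_y$ of the
elements $t_y$ have complex dimension $1$ and $2$, respectively. They intersect
pairwise trivially, and $V_y$ is orthogonal to $V_z$ when $y\perp z$. Hence the
spaces $E_y=\Sym^2V_y$ form a local system $E$.

Let $\{y,z,w\}$ be a line and let $v\in V_y$. The vector $v-vt_z-vt_w$ lies in
$V_y\cap V_z=0$. So the orthogonal projection of $v$ onto $V_z$ is
$\frac12(v-vt_z)=\frac12vt_w$. It follows that $B=1+\frac14S$ is the composite of
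the natural map $E\to\Sym^2V$ and its adjoint. Thus $B$ is hermitian, of rank at
most $21$ in case (ii) and at most $55$ in case (iii).

We have $\tr B=\dim E$ and $\tr B^2=(1+\kappa/16)\dim E$. Here $(\dim E,\kappa)$
is $(126,80)$ or $(495,128)$, so $(\tr B)^2/\tr B^2$ is $21$ or $55$. Equality
therefore holds in the Cauchy--Schwarz inequality for the non-zero eigenvalues of
$B$, so these are all equal to $6$ or to $9$, respectively. This gives the stated
eigenvalues of $S$ on $E$.

It remains to identify $E_x$. In (ii), it is non-trivial by \eqref{eq:spec}, and
the other non-trivial character is its complex conjugate. In (iii), no linear
character gives the eigenvalue $32$, by (i) and \eqref{eq:spec}. So the
$3$-dimensional representation $E_x$ of $\Alt_4$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
The set $\Sigma$ is the union of the sets of eigenvalues of $S$ for the
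irreducible complex representations of $\Pi$. The trivial representation accounts
for the values of $\alpha$ at which the Frobenius form is degenerate. By
Theorem~\ref{thm:finite}, there are no other representations unless $\mG$ is
$\mU_m$ or $\mO_6^-$. By Lemma~\ref{lem:spec} and \eqref{eq:spec}, the additional
elements $\sigma\in\Sigma$ are then $2q$ for $\mU_m$, also $32$ for $\mU_5$, and
$20$ for $\mO_6^-$. The corresponding values $\alpha=-2/\sigma$ are those listed,
so Theorem~\ref{thm:ss}(ii) completes the proof.
\end{proof}

\begin{example}
Let $\mG$ be the affine plane of order $3$, let $k=\CC$, and let $\chi$ be a
non-trivial character of $\Pi\cong C_3$. By Lemma~\ref{lem:spec}(i) and
$\tr S=0$, the eigenvalues of $S$ are $2$ and $-4$, with multiplicities $6$ and
$3$. So the simple module $L(\chi)$ has dimension $6$ if $\alpha=\frac12$,
dimension $3$ if $\alpha=-1$, and dimension $9$ otherwise. Each axis has a
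$1$-dimensional $1$-eigenspace on it, and yet it is not a quotient of the regular
module.
\end{example}

\begin{rem}
\begin{enumerate}[(i)]
\item The $1$-eigenspaces of simple modules can be arbitrarily large. If $K$ is
extraspecial of order $3^{1+2r}$ and exponent $3$, then
Proposition~\ref{prop:wreath} and Corollary~\ref{cor:simple} give a simple
complex module over $M_\alpha(\mW(K,4))$ whose $1$-eigenspaces have dimension
$3^r$.
\item For the solvable groups in cases (a) and (g) of Theorem~\ref{thm:CH}, we
have decided whether $\Pi$ is trivial, but we have not determined its isomorphism
type in general.
\end{enumerate}
\end{rem}

\end{document}
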